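\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sO}{\mathsf O}
\newcommand{\sT}{\mathsf T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Nonlinear hyperbolic relaxation systems with characteristic boundaries: validity and failure of the reduced boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

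\begin{document}
\maketitle

\begin{abstract}
We study general multi-dimensional quasilinear relaxation systems in a half-space whose boundary may be characteristic for both the relaxation system and its equilibrium system, as for a gas at a solid wall. Under a constant-rank condition and a weak form of the Generalized Kreiss condition (GKC), we derive a nonlinear reduced boundary condition. We justify it, with the sharp $L^2$ rate $\e^{1/4}$, for small analytic data acting on a medium at rest in the infinite past. The solutions contain Prandtl and Knudsen layers whose amplitudes need not vanish with $\e$. We then show that analyticity cannot be replaced by any Gevrey regularity. For a structurally stable $4\times4$ system satisfying the full GKC, arbitrarily small Gevrey data produce solutions whose $L^2$ norms diverge exponentially along a sequence $\e\to0$.
\end{abstract}

\noindent\textbf{Keywords:} Hyperbolic relaxation system; Characteristic boundary; Reduced boundary condition; Generalized Kreiss condition; Prandtl layer

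\noindent\textbf{AMS subject classification:} 35L50; 35B25; 76N20

\section{Introduction}

Consider the quasilinear boundary-value problem
\begin{equation}\label{sys}
U_t+\sum_{j=1}^dA_j(U)U_{x_j}=\frac1\e Q(U)+H(U,f)\quad(x_1>0),\qquad \mathcal B(U,g)=0\quad(x_1=0).
\end{equation}
Here $U=(u,v)\in\R^{n-r}\times\R^r$, $Q=(0,q)$, and $\e\in(0,1]$ is the relaxation time. The forcing $f$ and the boundary datum $g$ are given and do not depend on $\e$. We write $x=x_1$ and $y=(x_2,\dots,x_d)$. As $\e\to0$ one expects $q(U)=0$, that is, $v=h(u)$. Inserting this into the first $n-r$ equations gives the \emph{equilibrium system}. Two questions arise: which \emph{reduced boundary condition} should be imposed on this system, and whether the resulting solution is the limit of the solutions of \eqref{sys}.

For linear systems with constant coefficients that satisfy the structural stability condition \cite{Y1}, both questions have been answered. Yong \cite{Y2} introduced the Generalized Kreiss condition (GKC) and treated non-characteristic boundaries. Zhou and Yong treated boundaries that are characteristic for the relaxation system \cite{ZY1}, for the equilibrium system \cite{ZY2}, and for both \cite{ZY}. In the last two cases the solution contains a Prandtl layer of width $\sqrt\e$ as well as a Knudsen layer of width $\e$.

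The models behind this theory are nonlinear, and then the Prandtl layer enters the coefficients. To see what this can do, take
\begin{equation}\label{ex}
\begin{aligned}
&b_t+z_x=0, && \p_tw_1+\p_xw_1+(1-b)^{-1}\p_yw_2=f_1,\\
&z_t+b_x=-z/\e,\qquad && \p_tw_2-\p_xw_2+(1-2b)\p_yw_1=f_2,
\end{aligned}
\end{equation}
with $b+z=g$ and $w_1=0$ at $x=0$. Every hypothesis of \cite{ZY} holds at every equilibrium state with $|b|<1/2$. For zero initial data the formal limit has $b=z=0$, and $w$ solves a well-posed problem with constant coefficients. However, the layer in $b$ traps and amplifies waves of length $\sqrt\e$, and we shall see that the limit can fail to exist.

The aim of this paper is to decide when the characteristic theory remains valid for nonlinear systems. There are three results.
\begin{enumerate}
\item We derive the nonlinear reduced boundary condition and solve the equilibrium system with it (Theorem \ref{thm:rbc}). Apart from analyticity of the coefficients and a conservative normal flux, the only nonlinear hypothesis is that the zero characteristic speeds keep their multiplicities on a manifold of states containing those allowed at the wall.
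\item For small analytic data, \eqref{sys} has uniformly bounded solutions on a time interval independent of $\e$. They converge to the equilibrium solution with the sharp $L^2$ rate $\e^{1/4}$ (Theorem \ref{thm:val}). The boundary may be characteristic for both systems.
\item For \eqref{ex} there are arbitrarily small data, in any Gevrey class of index $\sigma>1$, whose solutions are unbounded in $L^2$ as $\e\to0$ (Theorem \ref{thm:fail}). So structural stability and the GKC do not guarantee a relaxation limit for nonlinear characteristic problems with smooth data.
\end{enumerate}

Some remarks on the scope are in order. (1) In the positive results the data are prescribed for all $t\le0$, they decay as $t\to-\infty$, and their radius of analyticity grows linearly in the past. Thus there is no initial corner. We do not treat general initial data at a finite time. (2) The GKC is needed only in cones of frequencies. This matters for walls, because the slip condition for the Euler equations violates the Uniform Kreiss Condition when $d\ge2$. (3) System \eqref{ex} is symmetrizable, but it is not derived from a convex entropy. For systems with such an entropy and smooth data, $L^2$ convergence is the analogue of the no-slip inviscid limit problem, and we leave it open.

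The key step is to use normal fluxes as unknowns. The singular interaction with the Prandtl layer then has the form $(a/x)\,x\p_xU$, where $a$ is a flux that vanishes at the wall. We write all functions as superpositions of modes $e^{\xi t+i\omega\cdot y}$ with $(\xi,\omega)$ in a cone, on which the linear resolvent gains a full derivative. The error estimate closes at the critical size $\e^{1/4}$, so the Prandtl equations never have to be solved.

We now turn to related work. Nonlinear relaxation limits with boundaries have been proved for particular models, for example in \cite{WX,CH}. The linear characteristic theory has recently been applied to networks \cite{KZ}. We know of no earlier convergence theorem for general nonlinear relaxation systems with a Prandtl layer. The closest results concern the Navier--Stokes equations with analytic data, in the incompressible \cite{SC,NN} and isentropic compressible \cite{WWZ} cases. See also \cite{Ro} for one-dimensional viscous systems and \cite{KN,JWWZ} for incompressible limits of the Boltzmann equation. From \cite{SC,WWZ} we take the use of Hardy's inequality together with Cauchy estimates in a complex sector. Avoiding the Prandtl equations is an idea of \cite{Ka,NN}, and our sector weights are those of Nagumo \cite{Na}. Instabilities on the scale $\sqrt\e$ go back to Grenier \cite{Gr}.

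Section \ref{s2} lists the assumptions, and Section \ref{s3} draws their linear consequences. The reduced boundary condition is derived in Section \ref{s4} and justified in Section \ref{s5}. Section \ref{s6} contains the counterexample.

\section{Basic assumptions}\label{s2}

\subsection{Assumptions for the relaxation system}

All coefficients in \eqref{sys} are real analytic near the origin, with $Q(0)=0$, $H(U,0)=0$ and $\mathcal B(0,0)=0$. The first $n-r$ rows of $A_1(U)$ are the Jacobian of a flux $F(U)$ with $F(0)=0$. We write $A_j=A_j(0)$ and $Q_0=Q_U(0)$, and we denote the blocks of $A_1$ by $A_{11},A_{12},A_{12}^T,A_{22}$.

\begin{assumption}\label{A1}
The $A_j$ are symmetric, $Q_0=\operatorname{diag}(0,S)$ with $S$ symmetric negative definite, and $\ker A_1\cap\ker Q_0=\{0\}$.
\end{assumption}

These are the hypotheses of \cite[Section 2.1]{ZY}, imposed at one state only. The first two are the normalized form of the structural stability condition with the Onsager relation. The third is the Shizuta--Kawashima-like condition.

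Let $n_+,n_0$ be the numbers of positive and zero eigenvalues of $A_1$, and let $n_{1+},n_{10}$ be those of $A_{11}$. The columns of $R_0$ and $P_0$ are orthonormal bases of $\ker A_1$ and $\ker A_{11}$. By Assumption \ref{A1}, the last $r$ rows of $R_0$ have rank $n_0$, and
\[
J:=P_0^TA_{12}\quad\text{is surjective}.
\]
Indeed, $J^Tc=0$ implies $(P_0c,0)\in\ker A_1\cap\ker Q_0$.

\begin{assumption}[Constant rank]\label{A2}
There is a constant $\ell\times(n-r)$ matrix $\Pi$, $\ell\ge0$, such that $\Pi A_{11}$ has rank $\ell$ and, with $a(U)=\Pi F(U)$, the following hold near the origin.

(i) The rank of $A_1(U)$ is constant on $\{a(U)=0\}$.

(ii) The rank of $\p_u[F(u,h(u))]$ is constant on $\{a(u,h(u))=0\}$.
\end{assumption}

For linear systems and for non-characteristic boundaries this holds with $\ell=0$. For a gas, $a$ is the normal mass flux. Then (ii) holds for the Euler equations, whose normal speeds are $u_1$ and $u_1\pm c$. Condition (i) holds if the fluxes are linear, as in discrete-velocity models, or if $A_1(U)$ is diagonalizable and its small eigenvalues equal $u_1$.

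\subsection{Assumptions for the boundary condition}

\begin{assumption}\label{A3}
The map $\mathcal B=(a(U),\mathcal B_1(U,g))$ has $n_+$ components, and $B:=\mathcal B_U(0,0)$ satisfies $BR_0=0$.
\end{assumption}

A prime denotes differentiation in the normal variable. For $\Re\xi>0$ and $\omega\in\R^{d-1}$ put
\[
G=\xi+i\sum_{j\ge2}\omega_jA_j-Q_0/\e .
\]

\begin{assumption}[GKC in cones]\label{A4}
For each $\Lambda>0$ there is $C_\Lambda$ such that
\[
|A_1U(0)|\le C_\Lambda|BU(0)|
\]
for all $\e$, all $(\xi,\omega)$ with $|\Im\xi|+|\omega|\le\Lambda\Re\xi$, and all solutions $U\in L^2(0,\infty)$ of $A_1U'+GU=0$.
\end{assumption}

The characteristic GKC of \cite{ZY} gives this inequality with a constant independent of $\Lambda$.

\begin{remark}
Suppose that $U^TA_1U\le-c\operatorname{dist}(U,\mathcal N+\ker A_1)^2$ on $\ker B$, where $\mathcal N\subset\ker B\cap\ker Q_0$ is a subspace on which $A_{11}$ is injective. Diffuse reflection is of this type, with $\mathcal N$ spanned by the wall Maxwellian. Then Assumption \ref{A4} holds. Indeed, the energy identity gives
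\[
\Re\xi\,\|U\|_{L^2}^2+\operatorname{dist}(U(0),\mathcal N+\ker A_1)^2\le C|BU(0)|\,|A_1U(0)|.
\]
The first $n-r$ equations give $|(A_1U(0))^u|^2\le C(|\xi|+|\omega|)\|U\|_{L^2}^2$, which controls the component in $\mathcal N$.
\end{remark}

\subsection{Assumptions for the data}

Fix any $\kappa\in(0,1)$.

\begin{assumption}\label{A5}
The data are real for real arguments and holomorphic for
\[
|\Im t|+|\Im y|<\kappa(1-\Re t),\qquad|\arg x|<\kappa .
\]
In this domain,
$|g|+(1+|x|)\sum_{k\le2}|\p_x^kf|\le\delta\,e^{\kappa\Re t}(1+|\Re y|)^{-d}$.
\end{assumption}

For instance, small multiples of $g=e^t(\sin y/y)^2$ are allowed when $d=2$ and $\kappa=1/3$. In Sections \ref{s3}--\ref{s5}, all five assumptions are in force. Constants, including those implied by $\lesssim$, depend only on $\kappa$ and the coefficients of \eqref{sys}.

\section{Generalized Kreiss condition and analytic data}\label{s3}

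Put
\[
\Gamma=\{\zeta=(\xi,\omega):\ \Re\xi\ge\kappa/3,\ |\Im\xi|+|\omega|\le4\Re\xi/\kappa\},\qquad
\gamma=\frac{3\Re\xi}{\kappa},\qquad\eta=\gamma+\frac1\e .
\]
Then $\Gamma+\Gamma\subset\Gamma$, the function $\gamma$ is additive, and $1\le\gamma\approx|\zeta|$ on $\Gamma$. We write $|\cdot|_2$ and $|\cdot|_\infty$ for the $L^2$ and $L^\infty$ norms on a ray $\arg x=\theta$.

\subsection{A resolvent estimate}

\begin{lemma}\label{lem:res}
There is $\theta_0\in(0,\kappa/2]$ with the following property. For $\zeta\in\Gamma$, $|\theta|\le\theta_0$ and $N=(N^u,N^v)\in L^2$, the problem $A_1U'+GU=N$, $BU(0)=N_0$ has a unique $L^2$ solution on the ray $\arg x=\theta$, and
\begin{equation}\label{res}
\gamma|U|_2^2+\eta|v|_2^2+|A_1U(0)|^2\lesssim\gamma^{-1}|N^u|_2^2+\eta^{-1}|N^v|_2^2+|N_0|^2 .
\end{equation}
If moreover $N$ is holomorphic for $|\arg x|<\theta_0$ and bounded on smaller sectors, these solutions are restrictions of one holomorphic function.
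\end{lemma}

\begin{proof}
For small $\theta_0$ we have
\begin{equation}\label{acc}
\Re(e^{i\theta}U^*GU)\gtrsim\gamma|U|^2+\eta|v|^2 .
\end{equation}
Hence $R_0^TGR_0$ is invertible, and the component of $U$ in $\ker A_1$ can be eliminated. This leaves an ODE in $|x|$ with a matrix $e^{i\theta}M$, where $M$ is independent of $\theta$. By \eqref{acc}, $i\tau A_1+e^{i\theta}G$ is invertible for real $\tau$, so $e^{i\theta}M$ has no imaginary eigenvalue. Its stable subspace is therefore independent of $\theta$. This subspace has dimension $n_+$ by \cite[Lemma 3.2]{ZY}, and $B$ is bijective on it by Assumption \ref{A4}. The variation-of-constants formula now gives existence, uniqueness and holomorphy.

By \eqref{acc}, every $L^2$ solution satisfies
\[
c(\gamma|U|_2^2+\eta|v|_2^2)-U(0)^*A_1U(0)\le C(\gamma^{-1}|N^u|_2^2+\eta^{-1}|N^v|_2^2).
\]
As in \cite{GKO,ZY}, split $U=U_1+U_2$. Here $U_1$ has source $N$, and $U_1(0)$ is orthogonal to the positive eigenspace of $A_1$. The last inequality shows that this boundary condition is bijective on the stable subspace, and that $U_1$ satisfies \eqref{res}. The function $U_2$ solves the homogeneous equation, so $|A_1U_2(0)|\lesssim|N_0|+|A_1U_1(0)|$ by Assumptions \ref{A3} and \ref{A4}. The same inequality then gives \eqref{res} for $U_2$.
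\end{proof}

The next fact corresponds to the limit of the GKC used in \cite[Section 4.4]{ZY}.

\begin{lemma}\label{lem:inj}
Let $\zeta\in\Gamma$, and let $e^{\xi t+i\omega\cdot y}\bar u(x)$ solve the linearized homogeneous equilibrium system. Let $\beta\in\ker A_{11}$, and let $K$ solve $A_1K'=Q_0K$. Suppose that $\bar u$ and $K$ decay exponentially and that
$B\big((\bar u(0)+\beta,0)+K(0)\big)=0$. Then $\bar u$, $\beta$ and $K$ vanish.
\end{lemma}

\begin{proof}
Apply \eqref{res} with $\theta=0$ to $U=(\bar u(x)+\beta e^{-x/\sqrt\e},0)+K(x/\e)$. We have $N_0=0$, $|N^u|_2=O(\e^{1/4})$ and $|N^v|_2=O(\e^{-1/4})$. So each term on the left of \eqref{res} tends to zero with $\e$. The first term gives $\bar u=0$. The second gives $K^v=0$, hence $K'\in\ker A_1\cap\ker Q_0$ and $K=0$. The third gives $A_1(\beta,0)=0$, hence $\beta=0$.
\end{proof}

\subsection{Spaces of densities}

A \emph{density} is a measurable function $\hat w(\zeta,x)$, $\zeta\in\Gamma$, that is holomorphic for $|\arg x|<\theta_0$. It represents
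\begin{equation}\label{rep}
w(t,x,y)=\int_\Gamma e^{\xi t+i\omega\cdot y}\hat w(\zeta,x)\,d\zeta,\qquad t\le0,
\end{equation}
where $d\zeta$ is Lebesgue measure in $d+1$ real dimensions. We solve all equations at the level of densities and usually omit the hat. Thus a product means convolution in $\zeta$, and $\p_t,\p_y$ mean multiplication by $\xi,i\omega$. All our constructions preserve the symmetry $\overline{\hat w(\xi,\omega,x)}=\hat w(\bar\xi,-\omega,\bar x)$, so the functions obtained are real.

\begin{lemma}\label{lem:data}
The data have densities with
$|\hat g|+(1+|x|)\sum_{k\le2}|\p_x^k\hat f|\lesssim\delta e^{-\Re\xi/2}$.
\end{lemma}

\begin{proof}
Fix $\omega$, and let $\psi(\tau)$ be the Fourier transform in $y$ of $g(\frac12-\tau,\cdot)$. Consider the sector $|\Im\tau|\le\frac\kappa2\Re\tau$. Shifting the $y$-contour by $\frac\kappa2(\frac12+\Re\tau)$ gives $|\psi|\lesssim\delta e^{-\lambda\Re\tau}$ there, with $\lambda=\kappa+\kappa|\omega|/2$.

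By rotation of the ray of integration, $\Psi(\xi)=\int_0^\infty e^{\xi\tau}\psi\,d\tau$ extends holomorphically to $\Re\xi<\lambda+\frac\kappa2|\Im\xi|$, with
\[
|\Psi(\xi)|\lesssim\delta\big(\lambda+\tfrac\kappa2|\Im\xi|-\Re\xi\big)^{-1}.
\]
In the inversion formula $\psi(\tau)=\frac1{2\pi i}\int e^{-\xi\tau}\Psi\,d\xi$, $\tau\ge\frac12$, we may therefore use the contour $\Re\xi=c+\frac\kappa4|\Im\xi|$ for any $c\in[\lambda-\frac{2\kappa}3,\lambda-\frac\kappa3]$. On these contours $(\xi,\omega)\in\Gamma$ and $|\Psi|\lesssim\delta$. Averaging over $c$ and inverting the Fourier transform gives \eqref{rep} with the stated bound. The same linear formula applies to $f$, with $x$ as a parameter.
\end{proof}

Let $|\cdot|_{\sN,\gamma}$, $\gamma\ge1$, be a family of norms for functions on a ray. Each basic family used below is nonincreasing in $\gamma$ and satisfies $|\cdot|_{\sN,1}\lesssim\gamma^3|\cdot|_{\sN,\gamma}$. It also changes by a bounded factor under the dilations $x\mapsto e^\tau x$, $-1\le\tau\le1$. For $s\ge d+6$, let $\sN$ be the Banach space of densities with finite norm
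\[
\|w\|_{\sN}=\sup_{\zeta\in\Gamma,\ |\theta|<\theta_0}\gamma^sD_\theta^{\gamma-1}\,|\hat w(\zeta,e^{i\theta}\,\cdot)|_{\sN,\gamma},\qquad D_\theta=1-|\theta|/\theta_0 .
\]
For a weight $m(\gamma)$, the space $m\sN$ has the norm $\|w/m\|_\sN$. Thus $\p_t$ and $\p_y$ map $\sN$ to $\gamma\sN$. The space defined by $|\cdot|_\infty$ is called $\sL$. Put $Z=x\p_x$.

\begin{lemma}\label{lem:prod}
Suppose that functions on a ray satisfy
\begin{equation}\label{tame}
|w\tilde w|_{\sN,\gamma}\lesssim\min\big\{|w|_{\sN_1,1}|\tilde w|_{\sN_2,\gamma},\ |w|_{\sN_1,\gamma}|\tilde w|_{\sN_2,1}\big\}.
\end{equation}
Then the following bilinear maps are bounded:

(i) $(w,\tilde w)\mapsto w\tilde w$, from $m\sN_1\times\sN_2$ or $\sN_1\times m\sN_2$ to $m\sN$, for any nondecreasing weight $m$;

(ii) $(w,\tilde w)\mapsto w\,Z\tilde w$, from $\gamma\sN_1\times\sN_2$ to $\gamma\sN$.
\end{lemma}

\begin{proof}
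Let $\zeta=\zeta_1+\zeta_2$ and $\gamma_*=\min(\gamma_1,\gamma_2)$. By \eqref{tame},
$|w\tilde w|_{\sN,\gamma}\lesssim\gamma_*^3|w|_{\sN_1,\gamma_1}|\tilde w|_{\sN_2,\gamma_2}$. Moreover,
\[
D_\theta^{\gamma-1}=D_\theta\,D_\theta^{\gamma_1-1}D_\theta^{\gamma_2-1},\qquad
\int_{\Gamma\cap(\zeta-\Gamma)}\gamma_*^4\gamma_1^{-s}\gamma_2^{-s}\,d\zeta_1\lesssim\gamma^{-s}.
\]
This proves (i), with one factor $D_\theta$ and one factor $\gamma_*$ to spare.

For (ii), apply Cauchy's formula to $\lambda\mapsto\tilde w(\zeta_2,e^{\lambda+i\theta}\,\cdot)$ on the circle $|\lambda|=\theta_0D_\theta/(2\gamma_2)$. The angles $\theta'$ that occur satisfy $D_{\theta'}^{\gamma_2-1}\ge\frac12D_\theta^{\gamma_2-1}$. So $Z$ costs a factor $C\gamma_2/D_\theta$. Since $\gamma_1\gamma_2\le\gamma_*\gamma$, the spare factors absorb this loss.
\end{proof}

If $\sN$ is an algebra, convergent power series can be evaluated at small elements of $\sN$, and constant terms act by scalar multiplication. We shall also use the following form of the contraction principle.

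\begin{lemma}\label{lem:fix}
Let $\mathcal M$ be a holomorphic map from the ball $\|V\|<c_0$ of a Banach space into that space, with $\|\mathcal M(V)\|\le C_0(\delta+\|V\|^2)$. If $\delta$ is small in terms of $c_0$ and $C_0$, the iterates of $0$ converge to a fixed point with $\|V\|\le2C_0\delta$.
\end{lemma}

\begin{proof}
The ball of radius $2C_0\delta$ is invariant. Cauchy's estimate in the ball of radius $\sqrt\delta$ shows that $\|D\mathcal M\|=O(\sqrt\delta)$ on the smaller ball.
\end{proof}

\section{Reduced boundary conditions}\label{s4}

\subsection{A normal form}

Write $\p_0=\p_t$ and $\p_j=\p_{x_j}$.

\begin{prop}\label{prop:nf}
There are analytic coordinates $W=(p,b,z)$ near $U=0$, with $p=(a,\tilde p)$, $b\in\R^{n_{10}}$ and $z\in\R^r$, in which the system in \eqref{sys} is equivalent to
\begin{subequations}\label{nf}
\begin{align}
p'+\mathcal T_1(W)&=0,\label{nf1}\\
\big(Jz+\phi(p,b)\big)'+\mathcal T_2(W)&=0,\label{nf2}\\
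C_3(W)W'-\e^{-1}L_3(W)z+\mathcal T_3(W)&=0,\label{nf3}\\
C_4(W)W'-\e^{-1}L_4(W)z+\mathcal T_4(W)&=0.\label{nf4}
\end{align}
\end{subequations}
Here $\mathcal T_i(W)=\sum_{j\ne1}\tilde A_{ij}(W)\p_jW-H_i(W,f)$, the sum includes $j=0$, and $H_i(W,0)=0$. The last two lines contain $r-n_0$ and $n_0$ equations. Moreover,
\begin{equation}\label{struct}
\phi=\phi_0(\tilde p)+\sum_{i=1}^\ell a_i\phi_i(p,b)=O(|W|^2),\qquad C_4=\sum_{i=1}^\ell a_iC_{4i}(W).
\end{equation}
The equilibrium system is \eqref{nf1}--\eqref{nf2} with $z=0$. To first order at the origin, $z=v$, the vector $(0,b,0)$ is $U=(P_0b,0)$, and \eqref{nf4} is $R_0^T$ times the system.
\end{prop}

\begin{proof}
Add rows to $\Pi$ to obtain a matrix $\tilde\Pi$ such that the rows of $\tilde\Pi A_{11}$ are a basis of the row space of $A_{11}$. The rows of $\tilde\Pi$ and $P_0^T$ together form a basis of $\R^{n-r}$. Since $h(u)=O(|u|^2)$, the functions
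\[
p=\tilde\Pi F(U),\qquad b=P_0^Tu,\qquad\tilde z=v-h(u)
\]
are local coordinates. Write $P_0^TF=\phi(p,b)+\mathcal J(p,b,\tilde z)\tilde z$. As $P_0^TA_{11}=0$, the function $\phi$ is of second order and $\mathcal J(0)=J$. Let $J^+$ be a right inverse of $J$, and put $z=\tilde z+J^+(\mathcal J-J)\tilde z$. Then $P_0^TF=\phi+Jz$, and $q=0$ exactly when $z=0$. Multiplying the first $n-r$ equations by $\tilde\Pi$ and $P_0^T$ gives \eqref{nf1} and \eqref{nf2}.

The equilibrium flux $(p,\phi(p,b))$ has a Jacobian of rank $\dim p+\operatorname{rank}\phi_b$. So Assumption \ref{A2}(ii) gives $\phi_b=0$ on $\{a=0\}$, which is the first part of \eqref{struct}.

By Assumption \ref{A2}(i) there is an analytic $n_0\times n$ matrix $\mathcal R(W)$ with $\mathcal R(0)=R_0^T$ and $\mathcal RA_1(U)=0$ on $\{a=0\}$. Multiplying the system by $\mathcal R$ gives \eqref{nf4} and the second part of \eqref{struct}. The last $r$ rows of $R_0$ have rank $n_0$, so $r-n_0$ of the $v$-equations complete an equivalent system. These are \eqref{nf3}.
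\end{proof}

By \eqref{struct}, there is an analytic matrix $\Phi$ with $\Phi(0)=0$ such that
\begin{equation}\label{key}
\phi(p,b)'=\Phi(p,b)\,p'+\sum_i\frac{a_i}{x}\,Z\big[\phi_i(p,b)\big].
\end{equation}
When $a(0)=0$ we have $a/x=\int_0^1a'(\tau x)\,d\tau$. Hence $a/x$ and its derivatives are bounded in $L^2$ and in $L^\infty$ by $a'$ and its derivatives (Hardy's inequality).

\subsection{Boundary-layer equations}

Let $Y=x/\e$, and let $e=(0,\tilde p,b,0)$ be an equilibrium with $a=0$. We look for a steady solution $e+K(Y)$ that is independent of $y$ and has $K(\infty)=0$. By \eqref{struct}, equations \eqref{nf} with $f=0$ become
\begin{equation}\label{kn}
K^p=0,\quad JK^z=0,\qquad C_3(e+K)K_Y=L_3(e+K)K^z,\qquad L_4(e+K)K^z=0 .
\end{equation}
Let $\mathcal K_k$ be the space of holomorphic functions on $|\arg Y|<\pi/4$ whose derivatives of order at most $k$ are $O(e^{-c_*\Re Y})$. Here $c_*>0$ is small.

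\begin{prop}\label{prop:kn}
The small solutions of \eqref{kn} in $\mathcal K_2$ form an analytic family $K(\cdot\,;\tilde p,b,\alpha)$ with $\dim\alpha=n_+-n_{1+}-n_{10}$ and $K=0$ for $\alpha=0$. At the origin, $\p_\alpha K$ parametrizes the decaying solutions of $A_1K_Y=Q_0K$.
\end{prop}

\begin{proof}
The last two equations in \eqref{kn} define an analytic map from a neighbourhood of zero in $\{K\in\mathcal K_2:K^p=0,\ JK^z=0\}$ to $\mathcal K_1\times\mathcal K_2$, with parameter $e$. In the original variables, its linearization at $(e,K)=0$ is the problem
\[
A_1K_Y-Q_0K=N,\qquad N^u=0,\quad N\in\mathcal K_1,\quad R_0^TN\in\mathcal K_2 .
\]
Since $R_0^TQ_0R_0$ is invertible, we can eliminate the component in $\ker A_1$ and obtain an ODE.

The eigenvalues of this ODE are real. Indeed, if $\lambda A_1K=Q_0K$ with $\lambda\ne0$ and $K\ne0$, then $K^v\neq0$ by Assumption \ref{A1}, so $\lambda K^*A_1K=K^*Q_0K<0$. Integrate the modes with negative eigenvalues from $0$, and the others from $\infty$. For small $c_*$ this gives a solution in $\mathcal K_2$. It satisfies the two linear constraints, because $(A_1K)^u$ is constant and decays.

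So the linearization is onto. Its kernel is the space of decaying solutions of $A_1K_Y=Q_0K$. Under Assumption \ref{A1} this space has dimension $n_+-n_{1+}-n_{10}$ \cite[Proposition 4.2]{ZY}. The implicit function theorem concludes the proof.
\end{proof}

\subsection{Reduced boundary conditions}

The Prandtl layer keeps the normal flux constant. It therefore leaves $p$ unchanged and may change $b$ freely. This leads us to the function
\[
\Theta(\tilde p,b,\alpha,g)=\mathcal B_1\big((0,\tilde p,b,0)+K(0;\tilde p,b,\alpha),\,g\big)\in\R^{n_+-\ell},
\]
where $\mathcal B_1$ is expressed in the coordinates $W$. By Lemma \ref{lem:inj} with $\bar u=0$, the derivative $\p_{(b,\alpha)}\Theta(0)$ is injective. Its rank is $n_+-n_{1+}$.

Choose a full-rank matrix $B_o$ with $n_{1+}-\ell$ rows whose kernel is the range of this derivative. Complete it by rows $\tilde B_o$ to an invertible matrix. The equation $\tilde B_o\Theta=0$ has a unique small analytic solution $(b,\alpha)=(b_*,\alpha_*)(\tilde p,g)$. The \emph{reduced boundary condition} is
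\begin{equation}\label{rbc}
a=0,\qquad B_o\Theta\big(\tilde p,b_*(\tilde p,g),\alpha_*(\tilde p,g),g\big)=0\qquad\text{at }x=0 .
\end{equation}
These $n_{1+}$ conditions do not involve the characteristic variable $b$. They say that the boundary state has the same normal flux as the end state of a small Knudsen profile whose initial value satisfies $\mathcal B=0$.

For $k\le3$, let $\sO_k$ be the algebra of densities defined by the norms
$\sum_{i\le k}\gamma^{-i}(|\p_x^iw|_2+|\p_x^iw|_\infty)$.

\begin{theorem}\label{thm:rbc}
For each $\zeta\in\Gamma$, the linearization of \eqref{rbc} is bijective on the decaying solutions of the linearized equilibrium system. If $\theta_0$ is small, $s\ge d+6$ and $\delta\le\delta_0(s)$, then the equilibrium system with \eqref{rbc} has a solution $\bar W=(\bar p,\bar b,0)$ with
$\|\bar p\|_{\sO_3}+\|\bar b\|_{\sO_2}\le C_s\delta$.
\end{theorem}

\begin{proof}
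The decaying solutions form a space of dimension $n_{1+}$, by \cite[Lemma 3.2]{ZY} without the relaxation term. Suppose that one of them, $\bar u$, satisfies the homogeneous linearized condition. By the choice of $B_o$, there are $\beta$ and $K$ satisfying the hypothesis of Lemma \ref{lem:inj}. Hence $\bar u=0$, and the first claim follows.

Now give the linearized equations sources $N_1,N_2$ and a boundary datum $N_0$. The second equation is algebraic. It determines $b$, because its coefficient $\xi+i\sum\omega_jP_0^T(A_j)_{11}P_0$ has an inverse of size $O(1/\gamma)$. We are left with
\[
p'=\gamma\bar M(\zeta/\gamma)p+O(1)(N_1,N_2).
\]
The point $\zeta/\gamma$ ranges over a compact set. On this set $\bar M$ has no imaginary eigenvalue, and the boundary operator is bijective on its stable subspace. For small $\theta_0$, the Green kernel on each ray is therefore $O(e^{-c\gamma|x-\tilde x|})$. Young's inequality and the equations give
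\[
\|p\|_{\sO_3}+\|b\|_{\sO_2}\lesssim\|(N_1,N_2)\|_{\gamma\sO_2}+\|N_0\|_{\sL}.
\]

We work in the subspace $a(0)=0$. There $p'$, $a/x$ and $\p_jW$ ($j\ne1$) lie in $\gamma\sO_2$. By \eqref{key} and Lemmas \ref{lem:data} and \ref{lem:prod}, the nonlinear terms and the forcing are holomorphic maps into $\gamma\sO_2$ of size $O(\delta+\|W\|^2)$. The same holds in $\sL$ for the boundary terms. Lemma \ref{lem:fix} gives the solution.
\end{proof}

\section{Validity}\label{s5}

\subsection{Asymptotic solutions}

Fix $s=d+6$, and apply Theorem \ref{thm:rbc} with the index $s+3$. Evaluate $b_*$, $\alpha_*$ and $K$ at the boundary value of $\bar p$ and at $g$. Put $\beta=b_*-\bar b|_{x=0}$ and
\[
W^P=\bar W+(0,\beta e^{-x/\sqrt\e},0),\qquad W^K=W^P|_{x=0}+K(x/\e),\qquad W_\e=W^P+K(x/\e).
\]
The exponential in $W^P$ is an artificial layer, not a Prandtl profile. By \eqref{rbc}, $W_\e$ satisfies the boundary condition in \eqref{sys} exactly. Moreover, $p_\e=\bar p$ and $Jz_\e=0$.

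Because of the three extra powers of $\gamma$, the following quantities and their first derivatives in $t$ and $y$ are $O(\delta)$ in $\sL$:
\begin{equation}\label{prof}
\p_x^k\bar W,\qquad\beta,\qquad e^{c_*x/\e}(\p_Y^kK)(x/\e)\qquad(k\le2).
\end{equation}
For $\p_x^k\bar W$ these bounds also hold in $\sO_0$.

\subsection{Error estimate}

The normal frequencies of the outer solution, the Prandtl layer and the Knudsen layer are $\gamma$, $\mu$ and $\eta$, where $\mu=\sqrt{\gamma\eta}$. Put $\nu=\e^{1/4}\mu^{1/2}$. Then
\[
\max\{\gamma,\sqrt{\gamma/\e}\}\le\mu\le\eta,\qquad 1\le\nu^4=\gamma(1+\e\gamma)\le2\gamma^2 .
\]
Define four spaces of densities by the norms
\[
\begin{aligned}
|w|_{\sE,\gamma}&=\e^{-1/4}|w|_2+\nu^{-1}|w|_\infty,&|w|_{\sB,\gamma}&=\nu^{-1}|w|_\infty,\\
|w|_{\sD,\gamma}&=\e^{-1/4}\mu^{-1}|w|_2+(\eta\nu)^{-1}|w|_\infty,\qquad&|w|_{\sT,\gamma}&=\e^{-1/4}\gamma^{-1/2}|w|_\infty .
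\end{aligned}
\]
The space $\sT$ is used for boundary values. Also put
\[
\sA=\sL+\sE,\qquad\sB^1=\{w\in\sB:w'\in\eta\sB\},\qquad\sD^1=\{w\in\sD:w'\in\eta\sD\}.
\]
All inclusions and products below are bounded uniformly in $\e$. From the definitions,
\begin{equation}\label{incl}
\sA\subset\sB,\qquad\gamma\sE+\e^{-1/2}\sE\subset\sD\subset\eta\sB .
\end{equation}
The spaces $\sA$, $\sB$ and $\sB^1$ are algebras, and
\begin{equation}\label{mod}
\sA\cdot\sE\subset\sE,\qquad\sB\cdot\sD\subset\sD,\qquad\sB\cdot\sT\subset\sT,\qquad\sB^1\cdot\sD^1\subset\sD^1 .
\end{equation}
To verify this, we check \eqref{tame}. For $\sL\cdot\sE$, $\sE\cdot\sE$ and $\sB\cdot\sB$ it follows from $\nu(1)\approx1$. For $\sB\cdot\sN$ with $\sN=\sD$ or $\sT$, we also need $\nu|w|_{\sN,\gamma}\lesssim|w|_{\sN,1}$. This holds because $\nu/\mu$ is decreasing and $\nu\lesssim\gamma^{1/2}$. The statements about $\sB^1$ and $\sD^1$ follow from the Leibniz rule and Lemma \ref{lem:prod}(i).

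We look for a solution $W=W_\e+V$, where $V=(p_V,b_V,z_V)$ lies in
\[
\mathcal X=\{V\in\sE:\ V'\in\sD,\ z_V/\e\in\sD,\ p_V'\in\gamma\sE,\ V(0)\in\sT,\ a_V(0)=0\}.
\]
The norm of $\mathcal X$ is the sum of the five norms. Let $\mathcal P(W)$ consist of $\mathcal B_1(W|_{x=0},g)$ and the four left-hand sides in \eqref{nf}. Let $\mathcal L$ be its linearization at $W=0$ with zero data. Put
\[
\mathcal Y=\sT\times\gamma\sE\times\gamma\sE\times\sD\times\sD^1 .
\]

\begin{lemma}\label{lem:lin}
For $N=(N_0,\dots,N_4)\in\mathcal Y$, the equation $\mathcal LV=N$ has a unique solution in $\mathcal X$, and $\|V\|_{\mathcal X}\lesssim\|N\|_{\mathcal Y}$.
\end{lemma}

\begin{lemma}\label{lem:non}
On a ball of $\mathcal X$ whose radius is independent of $\e$, the map $V\mapsto\mathcal P(W_\e+V)-\mathcal LV$ is holomorphic with values in $\mathcal Y$, and
\[
\|\mathcal P(W_\e+V)-\mathcal LV\|_{\mathcal Y}\lesssim\delta+\|V\|_{\mathcal X}^2 .
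\]
\end{lemma}

These lemmas yield the convergence theorem. Let $\bar U=(\bar u,h(\bar u))$ be the function represented by $\bar W$, written in the original variables.

\begin{theorem}\label{thm:val}
Under Assumptions \ref{A1}--\ref{A5} there are $\delta_0,C>0$ such that the following holds for $\delta\le\delta_0$ and all $\e\in(0,1]$. Problem \eqref{sys} has a Lipschitz solution $U^\e$ on $\{t\le0,\ x\ge0\}$, and for all $t\le0$
\begin{align*}
\|(U^\e-\bar U)(t)\|_{L^2(\R_+\times\R^{d-1})}&\le C\delta e^{\kappa t/3}\,\e^{1/4},\\
|(U^\e-\bar U)(t,x,y)|&\le C\delta e^{\kappa t/3}\,(1+x/\sqrt\e)^{-1/2}.
\end{align*}
Here $\bar U$ solves the equilibrium system with the reduced boundary condition \eqref{rbc}, and it is $O(\delta e^{\kappa t/3})$ in $L^2\cap W^{1,\infty}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:fix} to $V\mapsto-\mathcal L^{-1}(\mathcal P(W_\e+V)-\mathcal LV)$. We obtain $V$ with $\mathcal P(W_\e+V)=0$, $a_V(0)=0$ and $\|V\|_{\mathcal X}\lesssim\delta$. Formula \eqref{rep} turns $W_\e+V$ into a solution with gradient $O(\delta e^{\kappa t/3}/\e)$.

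The difference $w=W_\e+V-\bar W$ is $O(\delta)$ in $\sE$. So on the real axis
\[
|\hat w|_2\lesssim\delta\e^{1/4}\gamma^{-s},\qquad|\hat w|_\infty\lesssim\delta\gamma^{1/2-s}.
\]
Plancherel's theorem in $\omega$ and Minkowski's inequality in $\xi$ give the first estimate. The $L^2$ bound holds on all rays with $|\theta|\le\theta_0/(2\gamma)$. The mean value inequality on a disc of radius $cx/\gamma$ therefore gives $|\hat w(\zeta,x)|\lesssim\delta\gamma^{1/2-s}\e^{1/4}x^{-1/2}$ for $x>0$. Integrating the two pointwise bounds over $\Gamma$ gives the second estimate. The bound on $\bar U$ follows in the same way from Theorem \ref{thm:rbc}.
\end{proof}

\begin{remark}
The rate is sharp at every time $t$ with $\beta(t,\cdot)\not\equiv0$. Indeed, $\beta e^{-x/\sqrt\e}+b_V$ has trace $\beta+O(\e^{1/4})$, and its $x$-derivative is $O(\e^{-1/4})$ in $L^2$. By the trace inequality its $L^2$ norm is at least $c\e^{1/4}$ for small $\e$, with $c>0$ depending on the data and on $t$. The Knudsen layer contributes only $O(\e^{1/2})$.
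\end{remark}

\begin{remark}
Our hypotheses require symmetry only at $U=0$, so Theorem \ref{thm:val} does not assert uniqueness. Suppose in addition that there is a smooth symmetrizer $A_0(U)$ with $A_0(0)=I$, and that $(U-\tilde U)^TA_0(U)A_1(U)(U-\tilde U)\le0$ whenever $\mathcal B(U,g)=\mathcal B(\tilde U,g)=0$. Then $U^\e$ is the only small solution that is $O(e^{\kappa t/3})$ in $L^2\cap W^{1,\infty}$. Indeed, the energy $E$ of the difference of two such solutions satisfies $dE/dt\le C_\e e^{\kappa t/3}E$ and $E(-\infty)=0$.
\end{remark}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:lin}]
In the original variables, $\mathcal LV=N$ is the problem of Lemma \ref{lem:res}. Its source $(N^u,N^v)$ is a linear function of $N_1,\dots,N_4$, the part $N^u$ depends only on $N_1$ and $N_2$, and $R_0^T(N^u,N^v)=N_4$. It suffices to prove the estimate for fixed $\zeta$ and $\theta$, with the norms of the $N_i$ at most $1$.

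By \eqref{res} and $\mu^2=\gamma\eta$,
\[
|U|_2\lesssim\e^{1/4},\qquad\eta|v|_2\lesssim\e^{1/4}\mu,\qquad|A_1U(0)|\lesssim\e^{1/4}\gamma^{1/2}.
\]
Write $U=U^1+R_0U^0$ with $U^1\perp\ker A_1$. The equation gives
\[
|(U^1)'|\lesssim\gamma|U|+\eta|v|+\sum_{i\ge1}|N_i|,\qquad R_0^TGU=N_4 .
\]
We have $|G|\lesssim\eta$. By \eqref{acc} and Assumption \ref{A1}, also $|(R_0^TGR_0)^{-1}|\lesssim1/\eta$. Hence
\[
U^0=O(1)\,U^1+O(\eta^{-1})\,N_4,
\]
with matrices independent of $x$. These relations give $|U'|_2\lesssim\e^{1/4}\mu$. It follows that $|U|_\infty^2\le2|U|_2|U'|_2\lesssim\nu^2$. Using the same relations pointwise gives $|U'|_\infty+|v/\e|_\infty\lesssim\eta\nu$.

Next, $|N_4(0)|^2\le2|N_4|_2|N_4'|_2\lesssim\e^{1/2}\mu^2\eta$, so $|U^0(0)|\lesssim\e^{1/4}\gamma^{1/2}$. Finally, $p_V'=N_1+O(\gamma)V$ is bounded in $\gamma\sE$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:non}]
Put $W=W_\e+V$. By \eqref{prof} and \eqref{incl}, the densities $W,W_\e,W^K,\bar W,f,g$ are $O(\delta+\|V\|_{\mathcal X})$ in $\sA$ and in $\sB^1$. Analytic functions of them are therefore multipliers in \eqref{mod}. We write each difference of two values of an analytic function as such a multiplier times the difference of the arguments.

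We show that every term of $\mathcal P(W)-\mathcal LV$ is built from bounded products and convergent power series. This gives holomorphy. It also gives the estimate, because each such term contains a factor of size $O(\delta)$ or at least two factors of $V$.

\emph{Step 1: the boundary condition.} Since $\mathcal B_1(W_\e|_{x=0},g)=0$, this component is a multiplier of size $O(\delta+\|V\|_{\mathcal X})$ times $V(0)$. It lies in $\sT$.

\emph{Step 2: equations \eqref{nf1} and \eqref{nf2}.} Subtract the equations for $\bar W$. The terms $p_V'$ and $Jz_V'$ cancel against $\mathcal LV$. We have $W-\bar W\in\sE$, so $\mathcal T_i(W)-\mathcal T_i(\bar W)\in\gamma\sE$. By \eqref{key},
\begin{align*}
(\phi(W)-\phi(\bar W))'={}&\Phi(W)p_V'+(\Phi(W)-\Phi(\bar W))\bar p'\\
&+\sum_i\frac{a_{V,i}}xZ\phi_i(W)+\sum_i\frac{\bar a_i}xZ\big(\phi_i(W)-\phi_i(\bar W)\big).
\end{align*}
Hardy's inequality gives $a_V/x\in\gamma\sE$ and $\bar a/x\in\sL$. Moreover, $\phi_i(W)\in\sA$ and $\phi_i(W)-\phi_i(\bar W)\in\sE$. By Lemma \ref{lem:prod}, all four terms lie in $\gamma\sE$.

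\emph{Step 3: the residual of $W_\e$ in \eqref{nf3} and \eqref{nf4}.} For $i=3,4$, equation \eqref{kn} shows that the residual equals
\[
C_i(W_\e)(W^P)'+\e^{-1}\big(C_i(W_\e)-C_i(W^K)\big)K_Y-\e^{-1}\big(L_i(W_\e)-L_i(W^K)\big)K^z+\mathcal T_i(W_\e).
\]
Put $\Delta=W_\e-W^K=W^P-W^P|_{x=0}$. Then $\Delta/x$ and $\Delta'$ are $O(\delta\e^{-1/2})$ in $\sL$. Up to multipliers, the residual consists of
\[
(W^P)',\qquad\e^{-1}\Delta\otimes(K,K_Y),\qquad\p_jW_\e\ (j\ne1),\qquad f .
\]
For each of these terms $w$, both $w$ and $\e w'$ have the form $w_0+\e^{-1/2}e^{-cx/\sqrt\e}w_1$ with $\|w_0\|_{\sO_0}+\|w_1\|_\sL\lesssim\delta$. For the second term this uses $\e^{-3/2}|xe^{-c_*x/\e}|\lesssim\e^{-1/2}|e^{-cx/\sqrt\e}|$. Since $\mu\ge\e^{-1/2}$ and $\eta\ge1/\e$, the residual is $O(\delta)$ in $\sD^1$.

\emph{Step 4: the differences in \eqref{nf3} and \eqref{nf4}.} From $|V(x)|\le|V(0)|+|x|^{1/2}|V'|_2$ we get
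\[
\e^{-1}|e^{-c_*x/\e}V|_2\lesssim\e^{-1/2}|V(0)|+|V'|_2 .
\]
As $\mu\ge\sqrt{\gamma/\e}$, it follows that $\e^{-1}e^{-c_*x/\e}V\in\sD$. Together with \eqref{prof} and \eqref{incl}, this gives
\begin{equation}\label{hk}
\|V\otimes W_\e'\|_\sD+\|V\otimes z_\e/\e\|_\sD\lesssim\delta\|V\|_{\mathcal X}.
\end{equation}
Hence, for any analytic matrix $C$,
\begin{equation}\label{cd}
C(W)W'-C(W_\e)W_\e'=C(W)V'+(C(W)-C(W_\e))W_\e'\in\sD .
\end{equation}
The differences of $\e^{-1}L_i(W)z$ and of $\mathcal T_i(W)$ are sums of multipliers times
\[
z_V/\e,\qquad V\otimes z_\e/\e,\qquad V,\qquad\p_jV\ (j\ne1).
\]
All of these lie in $\sD^1$, by the definition of $\mathcal X$, \eqref{hk}, and $\gamma,\e^{-1}\le\eta$.

\emph{Step 5: the derivative of $C_4(W)W'$.} It remains to bound the derivative of \eqref{cd} in $\eta\sD$ when $C=C_4$. Put $X_i(W)=C_{4i}(W)W'$. By \eqref{struct}, this derivative equals
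\[
\sum_i\Big(a_i'+\frac{a_i}xZ\Big)\big(X_i(W)-X_i(W_\e)\big)+\sum_i\Big(a_{V,i}'+\frac{a_{V,i}}xZ\Big)X_i(W_\e),
\]
where $a=\bar a+a_V$. In the first sum, $a'$ and $a/x$ lie in $\gamma\sB$, and the difference lies in $\sD$ by \eqref{cd}. So this sum lies in $\gamma\sD\subset\eta\sD$ by Lemma \ref{lem:prod}. In the second sum, $a_V'$ and $a_V/x$ lie in $\gamma\sE$, and $\|X_i(W_\e)\|_\sL\lesssim\delta/\e$. So this sum lies in $\e^{-1}\gamma\sE\subset\eta\sD$.
\end{proof}

\section{Failure for non-analytic data}\label{s6}

We return to \eqref{ex}, with $U=(b,w_1,w_2,z)$. For $|b|<1/2$ the matrix
\[
A_0=\operatorname{diag}\big(1,(1-b)(1-2b),1,1\big)
\]
is a symmetrizer, and $A_0Q_U=\operatorname{diag}(0,0,0,-1)$. So the structural stability condition and the Onsager relation hold. The matrix $A_1$ is constant and invertible, and $A_{11}=\operatorname{diag}(0,1,-1)$.

On $\ker B$ we have $U^*A_0A_1U=-|U|^2$, whereas decaying solutions of $A_1U'+GU=0$ satisfy $U(0)^*A_0A_1U(0)\ge0$. Hence the full GKC holds at every equilibrium state with $|b|<1/2$. In particular, Assumptions \ref{A1}--\ref{A4} hold with $\ell=0$. The reduced boundary condition is $w_1=0$.

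The equations for $(b,z)$ are linear, and so are those for $w$ once $b$ is known. For smooth data that vanish in the distant past, with $g$ small, the problem therefore has a unique smooth solution that vanishes in the distant past.

\begin{theorem}\label{thm:fail}
Let $\sigma>1$ and $\delta_1>0$. There are $R,c>0$ and real smooth data $f,g$, vanishing for $t\le-R$ and for $|y|\ge3$, with
\[
|\p^\alpha g|+e^x|\p^\alpha f|\le\delta_1e^t\,|\alpha|!^{\,\sigma}\qquad\text{for }t\le0\text{ and all }\alpha,
\]
such that the solution of \eqref{ex} with zero initial data at $t=-R$ satisfies
\[
\limsup_{\e\to0}\ e^{-c/\sqrt\e}\,\|U^\e|_{t=0}\|_{L^2(\R_+\times\R)}=\infty .
\]
\end{theorem}

In the variables of the layer, a single Fourier mode of $w$ solves
\begin{equation}\label{fast}
w_T+\begin{pmatrix}1&0\\0&-1\end{pmatrix}w_X+ikM(b)w=N,\qquad w_1|_{X=0}=0,\qquad
M(b)=\begin{pmatrix}0&(1-b)^{-1}\\1-2b&0\end{pmatrix}.
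\end{equation}

\begin{lemma}\label{lem:mode}
Let $\delta>0$ be small, $k=\pi/(2\sqrt\delta)$, $b=\delta e^{-X}$ and $N=0$. Then \eqref{fast} has a solution $e^{\lambda T}\varphi(X)$ with $0\ne\varphi\in H^1(\R_+)$ and $\Re\lambda>0$. The time-one map $\mathcal S$ of \eqref{fast} on $L^2(\R_+)$ is the sum of a contraction and a compact operator.
\end{lemma}

\begin{proof}
Put $\varphi_2=\frac ik(1-b)(\lambda\varphi_1+\varphi_1')$. The eigenvalue problem becomes
\begin{equation}\label{ev}
-((1-b)\varphi_1')'+\big(\lambda^2(1-b)-\lambda b+k^2(1-2b)\big)\varphi_1=0,\qquad\varphi_1(0)=0 .
\end{equation}
For complex $m$ near $1/4$, let $\lambda=i\sqrt{k^2-m^2}$. The series $\varphi_1=\sum_{j\ge0}c_je^{-(m+j)X}$ solves the differential equation if $c_0=1$ and
\[
j(2m+j)\,c_j=\delta\big[(m+j-1)(m+j)-m^2-k^2-\lambda\big]c_{j-1}.
\]
We have $|c_j|\le C(\delta+j^{-2})|c_{j-1}|$. So $\varphi_1(0)=\sum c_j$ is holomorphic in $m$ and converges uniformly as $\delta\to0$. The limit is the sum defined by $j(2m+j)c_j=-\frac{\pi^2}4c_{j-1}$.

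This limit is holomorphic for $\Re m>0$ and tends to $1$ as $m\to+\infty$. At $m=1/4$ it equals $\sum(-\pi^2)^j/(2j+1)!=(\sin\pi)/\pi=0$. By Hurwitz's theorem, for small $\delta$ there is $m$ near $1/4$ with $\varphi_1(0)=0$. Multiply \eqref{ev} by $\bar\varphi_1$, integrate, and take imaginary parts. Since $\Im\lambda\ne0$, we obtain
\[
2\Re\lambda\int(1-b)|\varphi_1|^2=\int b|\varphi_1|^2>0 .
\]

For $b=0$ the time-one map is a contraction. Expand both time-one maps in Dyson series around the transport semigroup $\mathcal S_0(T)$ obtained for $k=0$. Each term of the difference is an iterated time convolution that contains
\[
\int_0^T\mathcal S_0(T-T')\,(M(b)-M(0))\,\mathcal S_0(T')\,dT',\qquad T\le1 .
\]
The matrix $M(b)-M(0)$ is off-diagonal, and the two speeds differ. So this is an integral operator whose kernel is $O(e^{-X})$ and supported in $|X-X'|\le1$. It is Hilbert--Schmidt, uniformly in $T$. The difference of the two series therefore converges in the Hilbert--Schmidt norm.
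\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Fix $\delta\ll\delta_1$ as in Lemma \ref{lem:mode}. Constants may now depend on $\delta$. A small number $\iota>0$ will be fixed in Step 3.

\emph{Step 1: an invariant cone.} By Lemma \ref{lem:mode}, the spectrum of $\mathcal S$ outside the closed unit disc is discrete. Choose $\rho\in(1,|e^\lambda|)$ such that the circle of radius $\rho$ avoids it. We obtain an invariant splitting $w=w^++w^-$ and an equivalent norm $|w|=|w^+|+|w^-|$ with
\[
|\mathcal Sw^+|\ge\rho_+|w^+|,\qquad|\mathcal Sw^-|\le\rho_-|w^-|,\qquad\rho_-<\rho<\rho_+ .
\]
Normalize $|\varphi|=1$. Then $\varphi=\varphi^+$ belongs to $\mathcal C=\{|w^-|\le|w^+|,\ |w^+|\ge1\}$. There is $\iota_0>0$ such that
\begin{equation}\label{cone}
w\in\mathcal C,\quad|\tilde w-\mathcal Sw|\le\iota_0|w^+|\quad\Longrightarrow\quad\tilde w\in\mathcal C,\quad|\tilde w^+|\ge\rho|w^+| .
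\end{equation}

\emph{Step 2: the layer.} All cut-off functions take values in $[0,1]$ and belong to a Gevrey class of index less than $\sigma$. Let
\[
g=\delta e^t\chi_0(t+R)\chi(y).
\]
Here $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1,\infty)$, while $\chi=1$ on $[-2,2]$ and $\chi=0$ outside $[-3,3]$. Then $g$ satisfies the required bound, uniformly in $R$.

Put $\mu=\sqrt{1+1/\e}$. For the boundary datum $\delta e^t$, an exact solution is
\[
b=\mu z=\frac{\delta\mu}{1+\mu}e^{t-\mu x}.
\]
The functions $r_\pm=b\pm z$ satisfy $(\p_t\pm\p_x)r_\pm=(r_\mp-r_\pm)/(2\e)$, and hence obey the maximum principle. Comparing with the exact solution, we find $0\le b\le\delta$ and
\[
|b-\delta e^{-\mu x}|\le\delta(e^{1-R}+2\tau+\mu^{-1})\le\iota\qquad(-2\tau\le t\le0,\ |y|\le2),
\]
if $R$ and $\mu$ are large and $\tau<1/2$ is small. For $|y|\le2$ the function $b$ does not depend on $y$.

\emph{Step 3: a growing solution.} Put $T=\mu(t+\tau)$ and $X=\mu x$. For $|y|\le2$, the function $e^{ik\mu y}w(T,X)$ solves the $w$-equations with forcing $\mu e^{ik\mu y}N$ if $w$ solves \eqref{fast} with the actual coefficient $b$. For $|T|\le\mu\tau$, the propagators of this equation are bounded by $e^{C_1(T-T')}$. Over intervals of length at most $2$, they differ by $O(\iota)$ from the propagators of Lemma \ref{lem:mode}.

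Fix $0<\beta<\min(1,\sigma-1)$. By \cite[Chapter IV, \S8]{GS}, there is a nonzero function $\psi_0$ on $\R$ with $|\psi_0^{(j)}(T)|\le C^{j+1}j!^{\,\beta}e^{-c|T|}$ for all $j$. Rescaling $|\psi_0|^2$, we obtain $\psi\ge0$ with
\[
|\psi^{(j)}|\le C_\iota^{j+1}j!^{\,\beta},\qquad\int\psi=1,\qquad\int_{|T|>\iota}e^{C_1|T|}\psi\le\iota .
\]
Choose a polynomial $\tilde\varphi$ in $e^{-X}$, without constant term, such that $|\tilde\varphi-\varphi|\le\iota$. Let $\chi_1(t)$ be a cut-off function supported in $(-2\tau,0)$ and equal to $1$ near $-\tau$. Solve \eqref{fast} from zero data at $T=-\mu\tau$, with
\[
N=\chi_1(t)\psi(T)\tilde\varphi(X).
\]
We restrict $\e$ to the sequence for which $\mu\tau$ is an integer. For large $\mu$, Duhamel's formula gives
\[
|w(1)-\mathcal S\varphi|\le C\iota,\qquad|w(j+1)-\mathcal Sw(j)|\le C\iota(1+|w(j)|)\quad(1\le j<\mu\tau),
\]
with $C$ independent of $\iota$. Fix $\iota$ with $3C\iota\le\iota_0$. Then \eqref{cone} and induction give $|w(\mu\tau)|\ge\rho^{\mu\tau}$.

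Now put $f_\e=\mu\chi(y)e^{ik\mu y}N$. The speed of propagation in $y$ is at most $1$. So the response to $f_\e$ equals $e^{ik\mu y}w$ for $t=0$ and $|y|\le1$. Its $L^2$ norm at $t=0$ is at least $c\mu^{-1/2}\rho^{\mu\tau}$.

\emph{Step 4: a single forcing.} Let $\mathcal G$ be the Banach space of smooth functions supported in $-1\le t\le0$, $|y|\le3$, with finite norm $\sup e^x|\p^\alpha f|/|\alpha|!^{\,\sigma}$. Since $\sigma-\beta>1$, the Leibniz rule gives
\[
\|f_\e\|_{\mathcal G}\le C\sup_j(C\mu)^{j+1}j!^{\,\beta-\sigma}\le\exp\big(C\mu^{1/(\sigma-\beta)}\big)=e^{o(\mu)}.
\]
For each $\e$, the map $f\mapsto w|_{t=0}$ is linear and bounded from $\mathcal G$ to $L^2$. By Step 3, its norm is at least $\rho^{\mu\tau}e^{-o(\mu)}$. Taking real or imaginary parts shows that the same holds on the real subspace of $\mathcal G$.

Take $0<c<\tau\log\rho$. By the uniform boundedness principle, there is a real $f\in\mathcal G$ for which $e^{-c/\sqrt\e}\|w|_{t=0}\|_{L^2}$ is unbounded along our sequence. Multiplying $f$ by a small constant completes the proof.
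\end{proof}

\begin{remark}
Since $b_y=0$ for $|y|\le2$, the same proof applies to the conservative system with the terms $\p_y((1-b)^{-1}w_2)$ and $\p_y((1-2b)w_1)$. That system also satisfies Assumptions \ref{A1}--\ref{A4}, although $A_0$ symmetrizes it only at states with $w=0$.
\end{remark}

\end{document}
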